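# Sharp Separation Thresholds for Feature Matching with Outliers and Unknown Noise Levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study exact recovery of a partial matching between two sets of noisy $d$-dimensional vectors when every feature has its own unknown noise level. With outliers in one set, the best known guarantee requires a signal-to-noise ratio of order $d^{1/2}$ for all non-matching pairs. The known lower bound for arbitrary estimators is only of order $d^{1/4}$, up to logarithms. We close this gap and allow outliers in both sets.

Let $n\le m$ be the sizes of the sets and let $r$ bound the ratio of any two noise levels. In high dimension, the squared signal-to-noise ratio needed between two inliers is of order $\sqrt{d\log m}$ for every $r$, when the numbers of inliers and outliers are polynomially related. Between an inlier and an outlier, the sharp threshold is $\frac{r^2-1}{r^2+1}d$. Between two outliers, it is $(r^2-1)d$ if the number of matches is known and $(r^4-1)d$ if it is not. Thus, unlike in the homoscedastic model, not knowing the number of outliers has a statistical cost. A polynomial-time procedure attains all these thresholds, and the lower bounds hold for all estimators.

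## 1 INTRODUCTION

Descriptors extracted from two views of the same object are rarely measured with equal precision, and some of them have no counterpart in the other view. These two difficulties interact. In high dimension, noise lengthens every distance, so a precisely measured outlier may be closer to a noisy feature than the true partner of that feature. We determine how much separation is needed to overcome this effect.

We observe
$$
X_i=\theta_i+\sigma_i\xi_i,\quad i\in[n],\qquad Y_j=\theta^\#_j+\sigma^\#_j\xi^\#_j,\quad j\in[m],
$$
where $n\le m$ and the noise vectors are independent with law $\mathcal N(0,\mathbf I_d)$. The means and the positive noise levels are unknown. For some $S^*\subset[n]$ of size $k^*\ge1$, there is an injection $\pi^*:S^*\to[m]$ such that
$$
\theta_i=\theta^\#_{\pi^*(i)},\qquad \sigma_i=\sigma^\#_{\pi^*(i)},\qquad i\in S^*.
$$
The observations matched by $\pi^*$ are *inliers* and the others are *outliers*. We identify a matching map with its set of pairs. Recovering $\pi^*$ includes recovering $S^*$.

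The signal-to-noise ratio of a pair is
$$
\kappa_{ij}=\frac{\|\theta_i-\theta_j^\#\|}{(\sigma_i^2+\sigma_j^{\#2})^{1/2}} .
$$
Let $\kappa_{\rm in}$, $\kappa_{\rm mix}$ and $\kappa_{\rm out}$ be its minima over the non-matching pairs containing two, one and zero inliers, respectively, with $\min\varnothing=\infty$. We assume that the ratio of any two of the $n+m$ noise levels is at most $r\in[1,\infty]$. The value $r=\infty$ imposes no restriction. For $\alpha\in(0,1)$, set
$$
a_r=\frac{r^2-1}{r^2+1}\quad(a_\infty=1),\qquad L=\log\frac{2(n+m)^2}{\alpha},\qquad \Lambda=\sqrt{dL}+L. \tag{1}
$$

Galstyan, Minasyan and Dalalyan (2022) studied the case $k^*=n$. For $r=\infty$, they proved that recovery is possible when both $\kappa_{\rm in}^2$ and $\kappa_{\rm mix}^2$ exceed a constant multiple of $d+\Lambda$. They showed that the order $d$ cannot be improved by distance-based M-estimators. For arbitrary estimators, their lower bound is of order $\sqrt{d\log(nm)}$. The minimax separation was therefore left undetermined.

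Our contributions are as follows.

- We prove that no estimator avoids the order $d$ for $\kappa_{\rm mix}^2$ when $r>1$, and that the exact leading term is $a_rd$.
- We show that this requirement does not extend to pairs of inliers. The condition $\kappa_{\rm in}^2\ge64\Lambda$ suffices for arbitrary unknown noise levels.
- With outliers in both sets, we find the leading term of the threshold for $\kappa_{\rm out}^2$. It is $(r^2-1)d$ for known $k^*$ and $(r^4-1)d$ for unknown $k^*$.

## 2 RELATED WORK

Collier and Dalalyan (2016) found the minimax separation rate without outliers. In our notation its square is of order $\Lambda$, even for unknown heteroscedastic noise. Besides the results above, Galstyan et al. (2022) obtained this rate with one-sided outliers and known noise levels. They also gave sufficient conditions for noise levels with a bounded ratio.

Minasyan, Galstyan, Hunanyan and Dalalyan (2023) treated outliers in both sets when the noise level is constant within each set. They showed that the rate is then unaffected by not knowing $k^*$. We use two ideas from their paper. The first is to consider the least-squares matching of each size $k$. The second is to select $k$ by comparing the increments of its cost with a noise estimate obtained from the first matches.

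The inflation of high-dimensional distances by noise is described by Hall, Marron and Neeman (2005). Comparing two observations through their distances to the remaining ones has been used for clustering by Terada (2013) and by Sarkar and Ghosh (2020). Hur and Khoo (2023) use the related notion of distance profiles for robust matching. Our screening test belongs to this family of ideas. Retaining mutual nearest neighbors is standard in computer vision; see, for instance, Dekel et al. (2015).

The lower bounds use the classical method of Gaussian mixtures and $\chi^2$-divergences (Ingster and Suslina, 2003; Tsybakov, 2009).

## 3 MAIN THEORETICAL RESULTS

Pool the observations as $Z_1,\dots,Z_{n+m}$ and write $D_{ab}=\|Z_a-Z_b\|^2$. Set $\eta=\min\{1,\sqrt{2L/d}\}$. A pair $(a,b)$ with one member in each set is *admissible* if
$$
|D_{ac}-D_{bc}|\le\eta\,(D_{ac}+D_{bc})\qquad\text{for all }c\notin\{a,b\}. \tag{2}
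$$
The index $c$ ranges over both sets. Our procedure has three steps.

1. Find all admissible pairs.
2. Keep an admissible pair if each of its members is the unique nearest admissible partner of the other. The retained pairs form a matching $\widehat{\mathcal M}$.
3. Sort their squared lengths as $\ell_1\le\ell_2\le\cdots$, and let $\hat\pi_k$ consist of the first $k$ pairs (all of them if there are fewer).

Thus $\hat\pi_k$ minimizes the sum of squares among the $k$-matchings contained in $\widehat{\mathcal M}$, and the $\ell_k$ are the increments of this minimum. These steps do not use $r$. When $k^*$ is unknown, a finite bound $r$ is available and $d>2\Lambda$, we select
$$
\hat k=\max\Big\{k:\ \ell_k\le r^2\,\frac{d+2\Lambda}{d-2\Lambda}\,\ell_1\Big\}, \tag{3}
$$
with $\hat k=0$ if $\widehat{\mathcal M}$ is empty.

**Theorem 1 (Upper bounds).** *Let $r\in[1,\infty]$ and suppose that*
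$$
\kappa_{\rm in}^2\ge64\Lambda,\qquad \kappa_{\rm mix}^2\ge a_rd+64\Lambda. \tag{4}
$$
*With probability at least $1-\alpha$, the following statements hold.*

*(a) $\widehat{\mathcal M}$ contains $\pi^*$, and each of its other pairs joins two outliers. In particular, $\widehat{\mathcal M}=\pi^*$ if $k^*=n$.*

*(b) If $r<\infty$ and $\kappa_{\rm out}^2\ge(r^2-1)d+31r^2\Lambda$, then $\hat\pi_k\subset\pi^*$ for all $k\le k^*$, and $\hat\pi_{k^*}=\pi^*$.*

*(c) If $r<\infty$, $d\ge25L$ and $\kappa_{\rm out}^2\ge(r^4-1)d+31r^4\Lambda$, then $\hat k=k^*$ and $\hat\pi_{\hat k}=\pi^*$.*

The next theorem shows that each separation condition is needed, however large the other two separations are. Let $\Theta_k(r;u,v,w)$ be the set of parameters with $k^*=k$, noise ratio at most $r$, and
$$
\kappa_{\rm in}^2\ge u,\qquad\kappa_{\rm mix}^2\ge v,\qquad\kappa_{\rm out}^2\ge w.
$$
Let $\mathcal R(\Theta)=\inf_{\hat\pi}\sup_\Theta\mathbf P(\hat\pi\ne\pi^*)$, where the infimum is over all estimators. Finally, put
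$$
\Lambda_N=\sqrt{d\log(N/\alpha)}+\log(N/\alpha).
$$

**Theorem 2 (Lower bounds).** *There is an absolute constant $C_0$ with the following property. Let $1\le k\le n$, $1\le r<\infty$, $B<\infty$, $\alpha\le1/2$ and $c=1/100$. In each row below, if $N\ge1$ and $N/\alpha\ge C_0$, then $\mathcal R(\Theta)>\alpha$.*

| | $\Theta$ | $N$ |
|---|---|---|
| (i) | $\Theta_k(r;\ c\Lambda_N,\ B,\ B)$ | $\lfloor k/2\rfloor$ |
| (ii) | $\Theta_k(r;\ B,\ a_rd+c\Lambda_N,\ B)$ | $\min(k,m-k)$ |
| (iii) | $\Theta_k(r;\ B,\ B,\ (r^2-1)d+cr^2\Lambda_N)$ | $\min(k,n-k)$ |
| (iv) | $\bigcup_{h\in\{k,k+1\}}\Theta_h(r;\ B,\ B,\ (r^4-1)d+cr^4\Lambda_N)$ | $\min(1,n-k)$ |

*Rows (i) and (ii) also hold for $r=\infty$.*

*Moreover, let $\varepsilon\in(0,1)$, $1<r<\infty$ and $N\ge1$. In any of the rows (ii)–(iv), replace the threshold by $1-\varepsilon$ times its first term. Then, with no condition involving $C_0$,*
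$$
\mathcal R(\Theta)\ge\tfrac12-\mathbf P\big(\chi^2_d<(1-\varepsilon)d\big). \tag{5}
$$

Fix $r>1$ and let $d/\log m\to\infty$. We can let $\alpha\to0$ while keeping $\Lambda=o(d)$. Theorem 1 and (5) then show that $a_r$, $r^2-1$ and $r^4-1$ are the exact leading constants.

In rows (i)–(iii), the terms $\Lambda_N$ and $\Lambda$ also have the same order, in every dimension, whenever $N$ is at least a fixed power of $m$.

For the model of Galstyan et al. (2022), where $r=\infty$ and $k^*=n$, the high-dimensional thresholds are therefore $\kappa_{\rm mix}\sim\sqrt d$ and, for polynomially related $n$ and $m$, $\kappa_{\rm in}\asymp(d\log m)^{1/4}$.

## 4 INTERMEDIATE RESULTS AND PROOFS OF THEOREMS 1 AND 2

We first show that screening recovers the partner of every inlier. We then remove the pairs of outliers, and finally prove the lower bounds. The three lemmas are proved in Appendix A.

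### 4.1 Recovery of the Partners of the Inliers

Let $\mu_a$ and $s_a$ be the mean and the noise level of $Z_a$. For any two observations, including two from the same set, put $v_{ab}=s_a^2+s_b^2$ and $\kappa_{ab}^2=\|\mu_a-\mu_b\|^2/v_{ab}$. The partner of an inlier $a$ is denoted by $a'$.

**Lemma 1.** *There is an event $\Omega$ of probability at least $1-\alpha$ on which every true pair is admissible and satisfies*
$$
2s_a^2(d-2\Lambda)\le D_{aa'}\le2s_a^2(d+2\Lambda), \tag{6}
$$
*and on which, for all $a\ne b$ and all $w\ge1$,*
$$
\kappa_{ab}^2\ge(w-1)d+31w\Lambda\quad\Longrightarrow\quad D_{ab}\ge w\,v_{ab}(d+15\Lambda). \tag{7}
$$

*Proof of Theorem 1(a).* We work on $\Omega$. Let $a$ be an inlier from either set, and let $b\ne a'$ be an admissible partner of $a$. We claim that $D_{ab}>D_{aa'}$.

Suppose first that $b$ is an outlier. By (4), we can apply (7) with $w=1+a_r\le2$. Since $s_b\ge s_a/r$,
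$$
w\,v_{ab}\ge\frac{2r^2}{r^2+1}\,(1+r^{-2})s_a^2=2s_a^2.
$$
The inequality $wv_{ab}\ge2s_a^2$ also holds for $r=\infty$. Hence $D_{ab}\ge2s_a^2(d+15\Lambda)>D_{aa'}$ by (6).

Suppose now that $b$ is an inlier. Its partner $b'$ is different from $a$, and has the same mean and noise level as $b$. Therefore $v_{ab'}=v_{ab}$ and $\kappa_{ab'}=\kappa_{ab}\ge\kappa_{\rm in}$. Since
$$
\eta d+31(1+\eta)\Lambda\le(\sqrt2+62)\Lambda\le64\Lambda,
$$
we can apply (7) with $w=1+\eta$ to both pairs. This gives
$$
\min(D_{ab},D_{ab'})\ge(1+\eta)\,v_{ab}(d+15\Lambda).
$$
The test (2) with $c=b'$ yields $D_{bb'}\ge\frac{1-\eta}{1+\eta}D_{ab'}$. If we had $D_{aa'}\ge D_{ab}$, it would follow that
$$
D_{aa'}+D_{bb'}\ge D_{ab}+\frac{1-\eta}{1+\eta}D_{ab'}\ge2v_{ab}(d+15\Lambda).
$$
But (6) bounds the left-hand side by $2v_{ab}(d+2\Lambda)$. This contradiction proves the claim.

True pairs are admissible, so $a'$ is the unique nearest admissible partner of every inlier $a$. Thus all true pairs belong to $\widehat{\mathcal M}$, and no other retained pair contains an inlier. ∎

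This proof shows why the two thresholds in (4) differ. An inlier with a small noise level may be misleadingly close to $a$, but its own partner then exposes it through (2). An outlier has no such partner.

### 4.2 Recovery for Known $k^*$

*Proof of Theorem 1(b).* Let $s_{\min}$ be the smallest noise level. On $\Omega$, every true pair has squared length at most $2r^2s_{\min}^2(d+2\Lambda)$. By part (a), any other pair in $\widehat{\mathcal M}$ joins two outliers. By (7) with $w=r^2$, its squared length is at least $2r^2s_{\min}^2(d+15\Lambda)$. The true pairs are therefore exactly the first $k^*$ pairs in the sorted list. ∎

### 4.3 Recovery for Unknown $k^*$

*Proof of Theorem 1(c).* The hypothesis of (c) implies that of (b). On $\Omega$, the lengths $\ell_1,\dots,\ell_{k^*}$ thus belong to the true pairs, and (6) gives
$$
2s_{\min}^2(d-2\Lambda)\le\ell_1\le\ell_{k^*}\le2r^2s_{\min}^2(d+2\Lambda).
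$$
Put $x=\Lambda/d$. The condition $d\ge25L$ gives $x\le6/25$. The last display shows that $k^*$ satisfies the inequality in (3). It also shows that the cutoff in (3) is at most
$$
2r^4s_{\min}^2\,d\,\frac{(1+2x)^2}{1-2x}.
$$
By (7) with $w=r^4$, every remaining pair has squared length at least $2r^4s_{\min}^2d(1+15x)$. Since
$$
(1+15x)(1-2x)-(1+2x)^2=x(9-34x)>0,
$$
all these pairs exceed the cutoff. Hence $\hat k=k^*$, and (b) completes the proof. ∎

### 4.4 Lower Bounds

All four bounds rest on one construction. A large random mean observed with little noise can imitate a zero mean observed with more noise.

**Lemma 2.** *Let $0<\tau\le s$, $t>0$ and $P=\mathcal N(0,s^2\mathbf I_d)$. There is a random vector $U$ such that, almost surely,*
$$
\|U\|^2\ge(s^2-\tau^2)d+\frac{s^2}{12}\big(\sqrt{dt}+t\big),
$$
*and such that the law $Q$ of $U+\tau\xi$, with $\xi\sim\mathcal N(0,\mathbf I_d)$ independent of $U$, satisfies $\int(dQ/dP)^2dP\le3600e^t$.*

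**Lemma 3.** *Suppose that $\int(dQ/dP)^2dP\le H$. Under equal prior probabilities, every test between $P$ and $Q$ has error probability at least $1/(4H^2)$. The same holds for every test between $P\otimes Q$ and $Q\otimes P$.*

*Proof of Theorem 2.* Take $t=\frac14\log(N/\alpha)$ in Lemma 2, so that
$$
\|U\|^2\ge(s^2-\tau^2)d+s^2\Lambda_N/48. \tag{8}
$$
For each row we describe a block of observations that depends on a fair bit and on an independent copy of $U$. The matching map determines the bit. Means are given relative to deterministic centers, which are specified afterwards.

*(i) Two inliers.* Take $s=\tau=1$. The block contains $X_1,X_2,Y_1,Y_2$, all with noise level $1$. The means of $X_1$ and $X_2$ are $U/2$ and $-U/2$, and the bit selects one of the two matchings. By (8), the non-matching pairs have $\kappa^2=\|U\|^2/2\ge\Lambda_N/96$.

Make the orthogonal change of variables
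$$
\frac{(X_1-X_2)\pm(Y_1-Y_2)}2,\qquad\frac{X_1+X_2}{\sqrt2},\qquad\frac{Y_1+Y_2}{\sqrt2}.
$$
The last two vectors are pure noise, independent of the first two. The first two have law $Q\otimes P$ or $P\otimes Q$, according to the bit.

*(ii) An inlier and an outlier.* Take $s=r$ and $\tau=1$. The block contains $X,Y_1,Y_2$, where $X$ has mean $0$ and noise level $r$. The bit selects the partner of $X$. The other observation is an outlier with mean $U$ and noise level $1$. Then $(Y_1,Y_2)$ has law $P\otimes Q$ or $Q\otimes P$, independently of $X$. The non-matching pair has
$$
\kappa^2=\frac{\|U\|^2}{r^2+1}\ge a_rd+\frac{\Lambda_N}{96}.
$$

For the last two rows we use *sites*. A site consists of one observation from each set.

- At a *true* site, $X$ and $Y$ are partners with mean $0$ and noise level $s$.
- At a *false* site, they are outliers with noise level $\tau$ and means $(W+U)/\sqrt2$ and $(W-U)/\sqrt2$. Here $W\sim\mathcal N(0,(s^2-\tau^2)\mathbf I_d)$ is independent of everything else.

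At both kinds of site, $(X+Y)/\sqrt2$ has law $P$ and is independent of $(X-Y)/\sqrt2$. The latter has law $P$ at a true site and law $Q$ at a false site. A false site has $\kappa^2=\|U\|^2/\tau^2$.

*(iii) Two outliers, known $k^*$.* Take $s=r$ and $\tau=1$. The block contains two sites with different centers. One is true and the other is false, as selected by the bit. The testing problem is again $P\otimes Q$ against $Q\otimes P$. The false site has $\kappa^2\ge(r^2-1)d+r^2\Lambda_N/48$.

*(iv) Two outliers, unknown $k^*$.* Take $s=r$ and $\tau=1/r$. The block is a single site, which is true or false according to the bit. The testing problem is $P$ against $Q$. When the site is false, it has $\kappa^2\ge(r^4-1)d+r^4\Lambda_N/48$.

We now assemble the prior. Take $N$ independent blocks. Add true pairs and isolated outliers, all with noise level $1$, until the sets have sizes $n$ and $m$. In rows (i)–(iii) we make the total number of true pairs equal to $k$. In row (iv) we add $k$ true pairs, so that $k^*\in\{k,k+1\}$. The values of $N$ in the table make this possible.

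The noise ratio is always at most $r$. Indeed, the levels lie in $\{1,r\}$, except when the site in row (iv) is false, in which case they lie in $\{1/r,1\}$.

Give each block (each site in row (iii)), each added pair and each added outlier its own center. Choose the centers at mutual distances at least $R$. As $R\to\infty$, all signal-to-noise ratios between observations with different centers tend to infinity in probability. The prior probability of $\Theta$ therefore tends to one. The Bayes risk does not depend on $R$, because the centers are known. Hence $\mathcal R(\Theta)$ is at least this Bayes risk.

By Lemmas 2 and 3, the Bayes error for one bit is at least
$$
p=C_1^{-1}e^{-2t}=C_1^{-1}\sqrt{\alpha/N},\qquad C_1=4\cdot3600^2.
$$
The blocks are independent, so the probability of finding all the bits is at most $(1-p)^N$. If $N/\alpha\ge C_0:=4C_1^2$, then $Np\ge2\alpha$. Consequently
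$$
\mathcal R(\Theta)\ge1-e^{-2\alpha}>\alpha\qquad\text{for }0<\alpha\le1/2.
$$

For $r=\infty$, row (i) is unchanged. For row (ii), use a finite $r'$ so large that $a_{r'}d+\Lambda_N/96\ge d+\Lambda_N/100$.

To prove (5), use a single block and take $U\sim\mathcal N(0,(s^2-\tau^2)\mathbf I_d)$. Now $Q=P$, so the Bayes error is at least $1/2$. The separation inside the block falls below the required value only if $\|U\|^2<(1-\varepsilon)(s^2-\tau^2)d$. Subtracting the probability of this event and letting $R\to\infty$ gives (5). ∎

## 5 COMPUTATIONAL ASPECTS

Computing all squared distances takes $O(m^2d)$ arithmetic operations. Testing (2) for all $nm$ pairs takes $O(nm^2)$. The mutual nearest neighbors are then found in $O(nm)$ operations, and one sort produces all the $\hat\pi_k$ together with $\hat k$. The total cost is $O(m^2(d+n))$.

## 6 CONCLUSION AND DISCUSSION

With unknown heteroscedastic noise, the three types of non-matching pairs require different separations. Pairs of inliers are no harder than in the outlier-free model. An inlier and an outlier need a squared separation of $a_rd$ to first order, whichever estimator is used. Pairs of outliers need $(r^2-1)d$, and not knowing $k^*$ multiplies this threshold by $r^2+1$. In particular, when both sets contain outliers and the noise ratio is unrestricted, no finite separation guarantees recovery.

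The results assume isotropic Gaussian noise with equal levels within each true pair. For unknown $k^*$ with outliers in both sets, the procedure needs a bound on $r$ and the condition $d\ge25L$. In that case only the leading term is shown to be optimal, since the second-order terms of our two bounds involve $\log(m/\alpha)$ and $\log(1/\alpha)$, respectively.

### References

- Birgé, L. (2001). An alternative point of view on Lepski's method. In *State of the Art in Probability and Statistics*, IMS Lecture Notes 36.
- Collier, O. and Dalalyan, A. (2016). Minimax rates in permutation estimation for feature matching. *J. Mach. Learn. Res.* 17.
- Dekel, T., Oron, S., Rubinstein, M., Avidan, S. and Freeman, W. (2015). Best-buddies similarity for robust template matching. *CVPR*.
- Galstyan, T., Minasyan, A. and Dalalyan, A. (2022). Optimal detection of the feature matching map in presence of noise and outliers. *Electron. J. Stat.* 16.
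- Hall, P., Marron, J. S. and Neeman, A. (2005). Geometric representation of high dimension, low sample size data. *J. R. Stat. Soc. B* 67.
- Hur, Y. and Khoo, Y. (2023). Robust point matching with distance profiles. arXiv:2312.12641.
- Ingster, Yu. and Suslina, I. (2003). *Nonparametric Goodness-of-Fit Testing Under Gaussian Models*. Springer.
- Minasyan, A., Galstyan, T., Hunanyan, S. and Dalalyan, A. (2023). Matching map recovery with an unknown number of outliers. *AISTATS*.
- Sarkar, S. and Ghosh, A. K. (2020). On perfect clustering of high dimension, low sample size data. *IEEE Trans. Pattern Anal. Mach. Intell.* 42.
- Terada, Y. (2013). Clustering for high-dimension, low-sample size data using distance vectors. arXiv preprint.
- Tkocz, T. (2012). An upper bound for spherical caps. *Amer. Math. Monthly* 119.
- Tsybakov, A. (2009). *Introduction to Nonparametric Estimation*. Springer.

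## Appendix A: Proofs of the Lemmas from Section 4

We use two known inequalities. First, let $T$ be a noncentral chi-squared variable with $d$ degrees of freedom and noncentrality $\kappa^2$. By Birgé (2001, Lemma 8.1), each of the events
$$
T\ge d+\kappa^2+2\sqrt{(d+2\kappa^2)L}+2L,\qquad T\le d+\kappa^2-2\sqrt{(d+2\kappa^2)L} \tag{9}
$$
has probability at most $e^{-L}$. Second, let $V$ be uniform on the unit sphere of $\mathbb R^d$, let $e$ be a unit vector and let $0\le\eta<1$. Then (Tkocz, 2012)
$$
\mathbf P(|\langle V,e\rangle|>\eta)\le2e^{-d\eta^2/2}. \tag{10}
$$

*Proof of Lemma 1.* The variable $D_{ab}/v_{ab}$ is noncentral chi-squared with noncentrality $\kappa_{ab}^2$. With probability at least $1-(n+m)^2e^{-L}=1-\alpha/2$, neither event in (9) occurs for any pair. For true pairs, this gives (6).

To obtain (7), put $y=d+\kappa_{ab}^2$ and $h(y)=y-\sqrt{8yL}$. On the same event, $D_{ab}/v_{ab}\ge h(y)$. The hypothesis of (7) says that $y\ge y_0:=w(d+31\Lambda)$. The function $h$ is increasing on $[2L,\infty)$, and $y_0\ge2L$. Since $w\ge1$, $dL\le\Lambda^2$ and $L\le\Lambda$,
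$$
\sqrt{8y_0L}\le w\sqrt{8\cdot32\Lambda^2}=16w\Lambda.
$$
Thus $h(y)\ge h(y_0)\ge w(d+15\Lambda)$, which is (7).

It remains to check admissibility, which is automatic if $\eta=1$. Suppose that $\eta<1$. For a true pair $(a,a')$ and a third index $c$, set
$$
G=Z_a-Z_{a'},\qquad F=Z_c-\tfrac12(Z_a+Z_{a'}).
$$
The two partners have the same mean and noise level. Hence $G$ is a centered isotropic Gaussian vector independent of $F$. By (10), we have $|\langle G,F\rangle|\le\eta\|G\|\|F\|$ except with probability $2e^{-L}$. This inequality implies (2), because
$$
|D_{ac}-D_{a'c}|=2|\langle G,F\rangle|,\qquad D_{ac}+D_{a'c}=2\|F\|^2+\tfrac12\|G\|^2\ge2\|G\|\|F\|.
$$
There are at most $(n+m)^2/2$ choices of a true pair and a third index. The total failure probability of these tests is therefore at most $\alpha/2$. ∎

*Proof of Lemma 2.* Let $g\sim\mathcal N(0,\mathbf I_d)$ and $T=\|g\|^2-d$. For a centered variable, the Hölder and Cauchy–Schwarz inequalities give
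$$
\frac{(\mathbf ET^2)^{3/2}}{(\mathbf ET^4)^{1/2}}\le\mathbf E|T|=2\,\mathbf ET_+\le2\big(\mathbf ET^2\;\mathbf P(T\ge0)\big)^{1/2}.
$$
Here $\mathbf ET^2=2d$ and $\mathbf ET^4=12d(d+4)$, so $\mathbf P(T\ge0)\ge d/(12(d+4))\ge1/60$.

Suppose that $t\le4d$, and put $\delta=\frac14\sqrt{t/d}\le\frac12$. Let $U$ have the law of $((1+\delta)s^2-\tau^2)^{1/2}g$ conditioned on $T\ge0$. Then
$$
\|U\|^2\ge(s^2-\tau^2)d+\tfrac14s^2\sqrt{dt}.
$$
This is enough, since $t\le2\sqrt{dt}$. As a measure, $Q$ is at most $60\,\mathcal N(0,(1+\delta)s^2\mathbf I_d)$. A Gaussian integral therefore gives
$$
\int(dQ/dP)^2dP\le3600(1-\delta^2)^{-d/2}\le3600e^{d\delta^2}\le3600e^t.
$$

Suppose now that $t>4d$, and fix a unit vector $e$. Let $U$ have the law of $s\sqrt t\,e+(s^2-\tau^2)^{1/2}g$ conditioned on $\langle g,e\rangle\ge0$. Then
$$
\|U\|^2\ge s^2t\ge s^2d+\tfrac1{12}s^2(\sqrt{dt}+t).
$$
As a measure, $Q$ is at most $2\,\mathcal N(s\sqrt t\,e,s^2\mathbf I_d)$. Hence $\int(dQ/dP)^2dP\le4e^t$. ∎

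*Proof of Lemma 3.* Put $f=dQ/dP$ and $\rho=\int\sqrt f\,dP$. By Hölder's inequality,
$$
1=\int f\,dP\le\rho^{2/3}H^{1/3},
$$
so $\rho\ge\rho^2\ge1/H$. The Hellinger affinities of the two testing problems are $\rho$ and $\rho^2$, so both are at least $1/H$. For densities $p_0$ and $p_1$, the Cauchy–Schwarz inequality gives
$$
\Big(\int\sqrt{p_0p_1}\Big)^2\le\int\min(p_0,p_1)\int\max(p_0,p_1)\le2\int\min(p_0,p_1).
$$
The Bayes error equals $\frac12\int\min(p_0,p_1)$, so it is at least $1/(4H^2)$. ∎
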